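\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Minimal Fibres with Curvatures Close to One]{Minimal Fibres of Hyperbolic
$3$-Manifolds with Principal Curvatures Close to One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\PSL}{PSL(2,\C)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
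\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
By a theorem of Uhlenbeck, a minimal fibre of a closed hyperbolic $3$-manifold has a
principal curvature at least $1$ at some point, and the same holds for a minimal
Heegaard surface. Under various extra hypotheses this bound is known to improve by a
definite amount. We show that there is no such gap in general. For every $g\ge2$ and
every $\eps>0$ there are closed hyperbolic $3$-manifolds with an embedded, strictly
stable minimal fibre, or Heegaard surface, of genus $g$ whose principal curvatures are
less than $1+\eps$ in absolute value. We solve the Gauss equation along a ray of
holomorphic quadratic differentials, slightly beyond the almost Fuchsian range, and
show that a generic perturbation of the resulting path of holonomies leaves
quasi-Fuchsian space at a doubly degenerate group.
\end{abstract}
\maketitle

\section{Introduction.}

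Let $(S,h)$ be a closed hyperbolic surface and let $B$ be the real part of a holomorphic
quadratic differential on it. The Gauss equation
\begin{equation}\label{eq:gauss}
\Delta_hu-e^{2u}-\|B\|_h^2e^{-2u}+1=0
\end{equation}
is the condition for $e^{2u}h$ and $B$ to be the two fundamental forms of an equivariant
minimal immersion of the universal cover of $S$ into hyperbolic space $\HH^3$. The
principal curvatures of this immersion are $\pm\lambda$, where $\lambda=\|B\|_he^{-2u}$.
We write $\lambda_{\max}$ for the maximum of $\lambda$.

Uhlenbeck \cite{uhlenbeck} showed that when $\lambda_{\max}<1$ the normal exponential map
is a diffeomorphism onto $\HH^3$. The holonomy is then quasi-Fuchsian, and the surface is
the only closed minimal surface in the quotient, which is called almost Fuchsian.
Nguyen, Schlenker and Seppi \cite{nss} have shown that the holonomy is still
quasi-Fuchsian when $\lambda_{\max}=1$. A minimal surface in a closed hyperbolic
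$3$-manifold which is a fibre of a fibration over the circle, or a Heegaard surface,
therefore has $\lambda_{\max}>1$.

Such surfaces are very far from being quasi-Fuchsian, and several authors have shown that
they exceed the threshold by a definite amount. Breslin \cite{breslin} proved that
$\lambda_{\max}>1+\delta$ for every embedded minimal fibre or Heegaard surface, where
$\delta>0$ depends on an upper bound for the genus and a lower bound for the injectivity
radius of the $3$-manifold. Farre and Vargas Pallete \cite{fvp} obtained a uniform gap for
fibres of least area along certain families of mapping tori. Huang and Lowe \cite{hl}
derived a further gap theorem for fibred manifolds from their compactification of the
space of manifolds with $\lambda_{\max}\le1$. The question underlying this work is whether
the gap is universal: is there a $\delta>0$ such that every minimal fibre, or every
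minimal Heegaard surface, has $\lambda_{\max}\ge 1+\delta$?

The answer is no, even if the genus is fixed. The following statement collects Theorems
\ref{thm:degenerate} and \ref{thm:closed}.

\begin{thm}\label{thm:intro}
Let $g\ge2$ and $\eps>0$. There is a hyperbolic $3$-manifold $M$ of each of the following
kinds which contains a closed, embedded, strictly stable minimal surface $\Sigma$ of
genus $g$ with $\lambda_{\max}<1+\eps$.
\begin{itemize}
\item $M$ is closed and fibres over the circle, and $\Sigma$ is a fibre.
\item $M$ is closed and $\Sigma$ is a Heegaard surface.
\item $M$ is doubly degenerate without cusps, and $\Sigma\subset M$ is a homotopy
equivalence.
\end{itemize}
\end{thm}

So in every genus Uhlenbeck's constant $1$ is the exact infimum, both for fibres and for
Heegaard surfaces. We point out two consequences.

First, neither hypothesis can be removed from Breslin's theorem. Theorem \ref{thm:intro}
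shows this for the bound on the injectivity radius, and by passing to finite covers we
show it for the bound on the genus (Corollary \ref{cor:covers}). A gap theorem which drops
one of these hypotheses must therefore single out a special minimal surface, such as one
of least area. We do not claim that our surfaces have least area in their isotopy
classes, and we do not decide whether least area fibres satisfy a universal gap.

Second, the familiar properties of almost Fuchsian manifolds fail immediately beyond the
threshold. A quasi-Fuchsian manifold of given genus can contain any number of minimal
surfaces with $\lambda_{\max}<1+\eps$, while its limit set has Hausdorff dimension
arbitrarily close to $2$ (Corollary \ref{cor:qf}). By contrast, when $\lambda_{\max}\le1$
the dimension is bounded away from $2$ in each genus \cite{hl}. A monotone foliation by
closed surfaces of constant mean curvature forces the minimal surface to be unique. Hence
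Thurston's conjecture that almost Fuchsian manifolds have such foliations (see \cite{cms})
cannot be extended to any larger curvature bound.

Our method is the one used by Loftin and McIntosh \cite{lm} for minimal Lagrangian
surfaces in the complex hyperbolic plane, which was in turn modelled on \cite{uhlenbeck}.
They prescribe a holomorphic differential and solve the Gauss equation by sub- and
supersolutions. They then isolate a class of \emph{small} solutions, defined by a lower
bound on $u$, in which the comparison principle holds. Near the Fuchsian locus the
holonomies of these solutions fill out an open set of representations, which they prove to
be quasi-Fuchsian. We use the same steps for the opposite purpose. In place of constant
barriers we use barriers modelled on a helicoid with $\lambda_{\max}$ just above $1$. The
comparison principle survives, but the minimal surface acquires a self-intersection. The
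resulting open set of representations must then cross the boundary of quasi-Fuchsian
space. As in Bers' construction of degenerate groups \cite{bers}, the crossing can be made
to avoid all parabolic elements. We work throughout with a non-orientable quotient of $S$,
and this makes the two ends degenerate at the same moment.

Section \ref{sec:immersions} contains general facts on equivariant minimal immersions.
The helicoid is described in Section \ref{sec:strip} and transplanted to closed surfaces
in Section \ref{sec:global}. We find the doubly degenerate group in Section \ref{sec:reps}
and the closed manifolds in Section \ref{sec:closed}.

\medskip\noindent
\textbf{Notation.} If $B$ is a trace-free symmetric $2$-tensor on a surface, its
eigenvalues with respect to $h$ are $\pm\|B\|_h$. We identify $\PSL$ with the group of
orientation-preserving isometries of $\HH^3$, and its Lie algebra $\fg$ with the space of
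Killing fields. Spaces of immersions carry the topology of smooth convergence on compact
sets.

\section{Minimal immersions in $\HH^3$.}\label{sec:immersions}

\subsection{Holonomy.} Let $(\caD,h)$ be the hyperbolic plane and let $K=\caD/G$ be a
closed non-orientable hyperbolic surface of Euler characteristic $1-g$. Let
$w:G\to\{\pm1\}$ be the orientation character and set $\Gamma=\ker w$. Then
$S=\caD/\Gamma$ is a closed orientable surface of genus $g$.

The real parts of holomorphic quadratic differentials on $\caD$ are exactly the trace-free
Codazzi tensors, so they are preserved by all isometries. Let $B$ be such a tensor and let
$u$ solve \eqref{eq:gauss} on $\caD$. By Bonnet's theorem there is a minimal immersion
$f:\caD\to\HH^3$ with induced metric $\I=e^{2u}h$ and with second fundamental form $B$ for
the oriented unit normal. Its adapted frame is found by integrating a linear system of
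differential equations. So $f$ is determined by the frame at one point, and it depends
continuously on $(u,B)$.

Suppose now that
\begin{equation}\label{eq:twist}
u\circ\gamma=u,\qquad \gamma^*B=w(\gamma)B\qquad(\gamma\in G).
\end{equation}
The second fundamental form of $f\circ\gamma$ for its own oriented normal is
$w(\gamma)\gamma^*B=B$. Hence $f\circ\gamma=\rho(\gamma)\circ f$ for a representation
$\rho:G\to\PSL$, the \emph{holonomy} of $(u,B)$.

We shall also consider equivariant minimal immersions, for $G$ or for $\Gamma$, which are
not conformal for $h$. Any such immersion has a Jacobi operator
\[
J=\Delta_{\I}+2\lambda^2-2,
\]
and it is \emph{strictly stable} when $J$ is negative definite on functions on $S$. This
is the case if $J\psi<0$ for some positive function $\psi$ on $S$, as one sees by
integrating $J\psi$ against the first eigenfunction.

\subsection{Perturbations.} Strictly stable immersions can be made to follow a deformation
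of the representation.

\begin{lem}\label{lem:persist}
Let $\Pi$ be $G$ or $\Gamma$, and let $T$ be a compact interval or a point. Suppose
$\rho_t:\Pi\to\PSL$ and $f_t$, for $t\in T$, form a continuous family of representations
and strictly stable equivariant minimal immersions. Then the set $\{(t,\rho_t)\}$ has an
open neighbourhood $\caU$ in $T\times\Hom(\Pi,\PSL)$ over which there is a continuous
family of strictly stable $\rho$-equivariant minimal immersions $f_{t,\rho}$ with
$f_{t,\rho_t}=f_t$.
\end{lem}
\begin{proof}
Regard $\HH^3$ as a hyperboloid in Minkowski space. Choose a smooth compactly supported
function $\beta\ge0$ on $\caD$ whose $\Pi$-translates sum to $1$. Let $\hat f_{t,\rho}(z)$
be the radial projection to $\HH^3$ of
\[
\sum_{\gamma\in\Pi}\beta(\gamma^{-1}z)\,\rho(\gamma)f_t(\gamma^{-1}z).
\]
This map is $\rho$-equivariant, depends continuously on $(t,\rho)$, and equals $f_t$ when
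$\rho=\rho_t$. So it is an immersion for $\rho$ near $\rho_t$.

The normal graph over $\hat f_{t,\rho}$ of a small function $\xi\in C^{2,\alpha}(S)$ is
$\rho$-equivariant if $\xi\circ\gamma=w(\gamma)\xi$ for all $\gamma\in\Pi$. Its mean
curvature is then an element of $C^{0,\alpha}(S)$ with the same symmetry. At $\rho=\rho_t$
and $\xi=0$ the derivative of the mean curvature in $\xi$ is a non-zero multiple of $J$.
This operator is invertible and respects the symmetry. The lemma follows from the implicit
function theorem with parameters, the compactness of $T$ and elliptic regularity.
\end{proof}

For the same reason, a closed two-sided strictly stable minimal surface in a Riemannian
$3$-manifold moves to a nearby one when the metric around it is perturbed smoothly.

\subsection{Embeddedness.} Suppose $\rho:\Gamma\to\PSL$ is discrete and faithful. By
Bonahon's theorem \cite{bonahon}, $N_\rho=\HH^3/\rho(\Gamma)$ is homeomorphic to
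$S\times\R$. An equivariant immersion $f$ descends to a homotopy equivalence
$\bar f:S\to N_\rho$. Since $\rho(\Gamma)$ acts freely, $\bar f$ is an embedding if and
only if $f$ is injective.

A convergent sequence $\rho_j\to\rho$ of discrete faithful representations converges
\emph{strongly} if every accumulation point of every sequence $\rho_j(\gamma_j)$ lies in
$\rho(\Gamma)$. This is automatic in two cases: when $\rho$ is quasi-Fuchsian (see
\cite{jm}), and when the limit set of $\rho(\Gamma)$ is the whole sphere (Thurston; see
\cite[Theorem 9.2]{canary}).

\begin{lem}\label{lem:embed}
Let $\rho_j$ and $\rho$ be discrete faithful representations of $\Gamma$ with equivariant
minimal immersions $f_j$ and $f$. Suppose that $\rho_j\to\rho$ and $f_j\to f$.
\begin{enumerate}
\item If every $f_j$ is injective, then so is $f$.
\item If $f$ is injective and $\rho_j\to\rho$ strongly, then $f_j$ is injective for all
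large $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Transverse double points persist under perturbation, so $f$ has none. Two minimal
discs which touch at an interior point either coincide near that point or cross
transversely at points arbitrarily close to it (see \cite[\S1]{fhs}). So any two sheets of
$\bar f$ which meet must coincide locally. It follows that $\bar f$ is a finite covering
of a closed embedded surface $S'\subset N_\rho$. The composition
$\pi_1S\to\pi_1S'\to\pi_1N_\rho$ is an isomorphism and $\pi_1S$ has finite index in
$\pi_1S'$, so the second map has finite kernel. This kernel is trivial because $\pi_1S'$
is torsion-free. Both maps are therefore isomorphisms, and the covering has degree one.

(2) Suppose that $f_j(z_j)=f_j(z_j')$ with $z_j\ne z_j'$ along a subsequence. Fix a compact
set $F\subset\caD$ whose $\Gamma$-translates cover $\caD$. We may assume that $z_j\in F$
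and $z_j'\in\gamma_jF$. Then $\rho_j(\gamma_j)f_j(F)$ meets $f_j(F)$, so the sequence
$\rho_j(\gamma_j)$ is bounded. After passing to a subsequence it converges to some
$\rho(\gamma)$, and $\rho_j(\gamma^{-1}\gamma_j)\to1$.

If infinitely many of these elements were non-trivial, suitable powers of them would
accumulate at non-trivial elements arbitrarily close to $1$. This is impossible, because
the limits lie in the discrete group $\rho(\Gamma)$. Hence $\gamma_j=\gamma$ for large
$j$, and we may assume that $z_j\to z$ and $z_j'\to z'$. Since $f$ is injective, $z=z'$.
But $f$ is an immersion, so for large $j$ the maps $f_j$ are injective on a fixed
neighbourhood of $z$. This is a contradiction.
\end{proof}

\section{Solutions with constant quadratic differential.}\label{sec:strip}

Fix $\eps>0$, and a constant $\Lambda$ with
\[
1<\Lambda<1+\eps,\qquad \Lambda^2\le\tfrac32.
\]
The surfaces of this section form the associated family of a catenoid in $\HH^3$, and
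they are classical (see \cite{dcd}). We derive the properties that we need directly.

Define functions of $s\in\R$ by
\[
\phi=\sqrt{\cosh^2s+\Lambda^2\sinh^2s},\qquad m=\phi^{-2}\in(0,1].
\]
Differentiation gives
\begin{equation}\label{eq:phi}
\frac{\phi''}{\phi}=1+\Lambda^2m^2,\qquad
\Big(\frac{\phi'}{\phi}\Big)^2=1+(\Lambda^2-1)m-\Lambda^2m^2.
\end{equation}
Put $y=\int_0^s\phi^{-1}$ and $Y=\int_0^\infty\phi^{-1}<\infty$. From now on our model for
the hyperbolic plane is the strip
\[
\caD=\{z=x+iy:|y|<Y\},\qquad
h=\Big(\frac{\pi}{2Y}\Big)^2\frac{|dz|^2}{\cos^2(\pi y/2Y)}.
\]
The real axis $A$ is a geodesic of $h$, and the distance $r$ from $A$ satisfies
$\cosh r=1/\cos(\pi y/2Y)$. For $\theta\in\R$ consider
\[
\I_*=ds^2+\phi^2dx^2=\phi^2|dz|^2,\qquad B_\theta=\Re(\Lambda e^{i\theta}dz^2).
\]
The eigenvalues of $B_\theta$ with respect to $\I_*$ are $\pm\Lambda m$. By
\eqref{eq:phi}, the curvature of $\I_*$ is $-1-\Lambda^2m^2$. So if we write
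$\I_*=e^{2v}h$, the pair $(v,B_\theta)$ solves \eqref{eq:gauss}. We obtain minimal
immersions $\varphi_\theta:\caD\to\HH^3$ with $\lambda=\Lambda m\le\Lambda$, and we give
them all the same frame at $z=0$. Note also that
\begin{equation}\label{eq:decay}
\|B_\theta\|_h=\frac{\Lambda(2Y/\pi)^2}{\cosh^2r}.
\end{equation}

\begin{lem}\label{lem:model}
The functions $v$ and $m$ depend only on $r$. As $r\to\infty$ they tend to zero, and so do
their gradients and Laplacians with respect to $h$. The Jacobi operator of
$\varphi_\theta$ satisfies $J(1+m)\le-1$.
\end{lem}
\begin{proof}
Both $v$ and $m$ are even functions of $s$. As $s\to\infty$ we have $\phi'/\phi\to1$, so
$\phi\cdot(Y-y)\to1$ by l'H\^opital's rule. Therefore
\[
e^v=\phi\,\frac{2Y}{\pi}\sin\frac{\pi(Y-y)}{2Y}\longrightarrow1.
\]
Equations \eqref{eq:gauss} and \eqref{eq:decay} now give $\Delta_hv\to0$. From
\eqref{eq:phi} we find
\[
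e^{-2v}\Delta_hm=\Delta_{\I_*}m=\phi^{-1}(\phi m')'
=m\big(2+4(\Lambda^2-1)m-6\Lambda^2m^2\big),
\]
so $\Delta_hm\to0$. The gradients tend to zero by the interior gradient estimate. Finally,
since $\Lambda^2\le3/2$ and $0<m\le1$,
\[
J(1+m)=-2-4m^2+\Lambda^2m^2(6-4m)\le-2+5m^2-6m^3\le-2+\tfrac{125}{243}.\qedhere
\]
\end{proof}

The next proposition is the only place where we use the inequality $\Lambda>1$.

\begin{prop}\label{prop:double}
For all sufficiently small $\theta\ne0$, the immersion $\varphi_\theta$ has a transverse
double point.
\end{prop}
\begin{proof}
The forms $\I_*$ and $B_\theta$ are invariant under real translations and under
$z\mapsto-z$. So there are a one-parameter group $T_x$ in $\PSL$ and an element
$\sigma\in\PSL$ with
\[
\varphi_\theta(z+x)=T_x\varphi_\theta(z),\qquad
\varphi_\theta(-z)=\sigma\varphi_\theta(z).
\]
Here $\sigma$ is the half-turn about the geodesic $n$ normal to the surface at $z=0$, and
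$n$ does not depend on $\theta$. Let $X$ be the Killing field which generates $T_x$. Then
$|X|\circ\varphi_\theta=\phi$. Since $\sigma T_x\sigma^{-1}=T_{-x}$, the function $|X|^2$
on $\HH^3$ is $\sigma$-invariant.

The axis $A$ is a geodesic of $\I_*$ with arclength parameter $x$. For $|\theta|<\pi/2$ its
image is therefore a curve with curvature $\Lambda\cos\theta$ and torsion
$\pm\Lambda\sin\theta$, whose principal normal is the normal of the surface.

When $\theta=0$ this is a plane curve of constant curvature $\Lambda>1$, so it is a
circle. Let $2x_0$ be its length. The geodesic $n$ contains a diameter of the circle, and
so it meets the surface orthogonally again at $z=x_0$. By transversality, for small
$\theta$ there is a point $z_\theta$ near $x_0$ at which $\varphi_\theta$ meets $n$
transversely. As $\sigma$ fixes $n$ pointwise,
\[
\varphi_\theta(z_\theta)=\varphi_\theta(-z_\theta),
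\]
and the tangent planes of these two sheets are exchanged by $\sigma$.

Suppose that $\theta\ne0$ and that the two tangent planes coincide. A $\sigma$-invariant
plane transverse to $n$ is orthogonal to $n$. At points of $n$ the gradient of $|X|^2$ is
fixed by $\sigma$, so it is tangent to $n$. Thus $z_\theta$ is a critical point of $\phi$,
which means that $z_\theta$ is real. The isometry $T_{2z_\theta}$ then fixes the point
$\varphi_\theta(-z_\theta)$. Hence $T_x$ is a group of rotations about a geodesic, and its
orbit $\varphi_\theta(A)$ is a plane circle. This is impossible, because the torsion
$\pm\Lambda\sin\theta$ is not zero.
\end{proof}

We fix such a value of $\theta$ for the rest of the paper.

\section{Global solutions.}\label{sec:global}

Let $g\ge2$. The closed non-orientable surface $K$ of Euler characteristic $1-g$ is the
connected sum of a torus and $g-1$ projective planes. Choose a non-separating simple closed
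curve $c$ in the torus summand; it is two-sided. For each small $\ell>0$ choose a
hyperbolic metric on $K$ in which $c$ is a geodesic of length $\ell$. Write $K=\caD/G$ in
such a way that $A$ is a lift of $c$. The stabiliser $G_A$ of $A$ is then generated by a
real translation, so it preserves $v$, $m$ and $B_\theta$.

The preimage of $c$ in $S$ consists of two disjoint simple geodesics of length $\ell$. By
the collar lemma \cite[Chapter 4]{buser}, distinct lifts of $c$ to $\caD$ are at distance
at least $2R$, where $\sinh R\,\sinh(\ell/2)=1$. In this section $o(1)$ denotes a quantity
which tends to zero uniformly on $\caD$ as $\ell\to0$, that is, as $R\to\infty$.

We transplant $B_\theta$ to $K$ by means of the relative Poincar\'e series
\begin{equation}\label{eq:series}
B=\sum_{\gamma\in G_A\backslash G}w(\gamma)\,\gamma^*B_\theta,
\end{equation}
a twisted form of the series attached to a closed geodesic in Teichm\"uller theory
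\cite{wolpert}.

\begin{lem}\label{lem:series}
The series \eqref{eq:series} converges to the real part of a holomorphic quadratic
differential, and $\gamma^*B=w(\gamma)B$ for all $\gamma\in G$. We have
$\|B-B_\theta\|_h=o(1)$ where $r\le R-1$. At points whose distance from every lift of $c$
is at least $R-1$, we have $\|B\|_h=o(1)$.
\end{lem}
\begin{proof}
Fix $p\in\caD$. By \eqref{eq:decay}, the term corresponding to the lift $A'=\gamma^{-1}A$
has norm at most $Ce^{-2d(p,A')}$ at $p$. On each lift take the point nearest to $p$. For
$R>1$ the unit discs about these points are disjoint, and $e^{-2d(p,A')}$ is at most a
universal constant times the integral of $e^{-2d(p,\cdot)}$ over the corresponding disc.
So for $D\ge1$ the terms with $d(p,A')\ge D$ have total norm at most
\[
C'\int_{D-1}^\infty e^{-2a}\sinh a\,da\le C''e^{-D},
\]
where the constants depend only on $\Lambda$. This gives locally uniform convergence, and
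hence the first assertion. The two estimates follow on taking $D=R-1$, since at most one
lift is within distance $R-1$ of $p$.
\end{proof}

For $t\in[0,1]$ and a function $u$ on $K$, set
\begin{align*}
H_t(u)&=\Delta_hu-e^{2u}-t^2\|B\|_h^2e^{-2u}+1,\\
L_{t,u}&=\Delta_h-2e^{2u}+2t^2\|B\|_h^2e^{-2u}.
\end{align*}
Thus $H_t(u)=0$ is the Gauss equation for $tB$, and $L_{t,u}$ is the linearisation of $H_t$
at $u$. When $u$ is a solution, $L_{t,u}=e^{2u}J$.

Let $\chi$ be a cut-off function of $r$ which equals $1$ for $r\le R-1$ and $0$ for
$r\ge R$, with derivatives bounded independently of $R$. Define functions on $K$ by
\[
\hat u=\chi v,\qquad \psi=1+\chi m
\]
on the collar of half-width $R$ about $c$, and by $\hat u=0$ and $\psi=1$ elsewhere. Then
$1\le\psi\le2$.

\begin{prop}\label{prop:exist}
For $\ell$ sufficiently small there is a smooth solution $u_1$ of $H_1(u_1)=0$ on $K$ such
that $u_1=\hat u+o(1)$ and
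\begin{equation}\label{eq:u1}
L_{1,u_1}\psi<0,\qquad \|B\|_he^{-2u_1}<1+\eps.
\end{equation}
\end{prop}
\begin{proof}
Let $\kappa=\inf e^{2v}$, which lies in $(0,1]$. We claim that
\begin{equation}\label{eq:approx}
H_1(\hat u)=o(1),\qquad L_{1,\hat u}\psi\le-\kappa+o(1),\qquad
\|B\|_he^{-2\hat u}\le\Lambda+o(1).
\end{equation}
Where $r\le R-1$ we have $\hat u=v$, $\psi=1+m$ and $\|B\|_h=\|B_\theta\|_h+o(1)$. There
the claim follows from the Gauss equation for $v$, the inequality $J(1+m)\le-1$ and the
bound $\Lambda m\le\Lambda$. On the rest of $K$, Lemmas \ref{lem:model} and
\ref{lem:series} show that $\hat u$, $\psi-1$, their Laplacians and $\|B\|_h$ are all
$o(1)$. So there $H_1(\hat u)=o(1)$ and $L_{1,\hat u}\psi=-2+o(1)$. This proves the claim.

The functions $\hat u$, $\psi$ and $\|B\|_h$ are bounded independently of $\ell$. Hence
for constants $|a|\le1$,
\[
H_1(\hat u+a\psi)=H_1(\hat u)+aL_{1,\hat u}\psi+O(a^2)
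\]
uniformly in $\ell$. Take $a=(\ell+\sup|H_1(\hat u)|)^{1/2}=o(1)$. For small $\ell$ we
obtain
\[
H_1(\hat u-a\psi)>0>H_1(\hat u+a\psi).
\]
The method of sub- and supersolutions \cite[Proposition V.1.1]{sy} provides a smooth
solution with $|u_1-\hat u|\le a\psi$. Now \eqref{eq:u1} follows from \eqref{eq:approx}.
\end{proof}

As in \cite{lm}, we single out solutions by a lower bound. Here the bound is a function
rather than a constant.

\begin{defn}
A function $u$ on $K$ is \emph{small} if $u\ge u_1$.
\end{defn}

The zeroth order coefficient of $L_{t,u}$ is decreasing in $u$ and non-decreasing in $t$.
So \eqref{eq:u1} implies that, for every small $u$ and every $t\in[0,1]$,
\begin{equation}\label{eq:small}
L_{t,u}\psi<0,\qquad t\|B\|_he^{-2u}<1+\eps.
\end{equation}

\begin{prop}\label{prop:ray}
For each $t\in[0,1]$ the equation $H_t(u)=0$ has exactly one small solution $u_t$. It
depends continuously on $t$ in $C^\infty(K)$, and $u_0=0$.
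\end{prop}
\begin{proof}
At a maximum point of $u_1$ the equation gives $e^{2u_1}\le1$, so $u_1\le0$. Since
$H_t(u_1)\ge0\ge H_t(0)$, there is a solution with $u_1\le u_t\le0$.

Suppose that $u$ and $u'$ are small solutions. Then $L(u-u')=0$, where $L$ is the average
of the operators $L_{t,\cdot}$ along the segment from $u'$ to $u$. Every function on this
segment is small, so $L\psi<0$. Suppose that $\mu=\max(u-u')/\psi$ is positive. Then
$u-u'-\mu\psi$ has maximum value zero, and at a maximum point
\[
0\ge L(u-u'-\mu\psi)=-\mu L\psi>0,
\]
which is absurd. Hence $u\le u'$, and by symmetry $u=u'$. In particular $u_0=0$.

The bounds $u_1\le u_t\le0$ and elliptic estimates make the family $u_t$ precompact in
$C^\infty(K)$. Continuity then follows from uniqueness.
\end{proof}

\begin{thm}\label{thm:path}
For $\ell$ sufficiently small there is a continuous family of representations
$\rho_t:G\to\PSL$ and $\rho_t$-equivariant minimal immersions $f_t$, for $t\in[0,1]$, with
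the following properties.
\begin{enumerate}
\item Every $f_t$ is strictly stable and has $\lambda_{\max}<1+\eps$.
\item The map $f_0$ is injective and $\rho_0|_\Gamma$ is Fuchsian.
\item The map $f_1$ has a transverse double point.
\end{enumerate}
\end{thm}
\begin{proof}
The pairs $(u_t,tB)$ satisfy \eqref{eq:gauss} and \eqref{eq:twist}. Let $f_t$ be the
corresponding immersions, with the same frame at $z=0$ as $\varphi_\theta$, and let
$\rho_t$ be their holonomies. Property (1) follows from \eqref{eq:small}. The map $f_0$ is
an isometry onto a totally geodesic plane, which gives (2).

On any fixed compact subset of $\caD$ we have $B\to B_\theta$ and $u_1\to v$ uniformly as
$\ell\to0$. By Cauchy's estimates and elliptic regularity the convergence is smooth on
compact sets. Hence $f_1\to\varphi_\theta$, and (3) follows from Proposition
\ref{prop:double}.
\end{proof}

\section{Representations of the Fundamental Group.}\label{sec:reps}

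We now fix $\ell$, and with it the group $G$ and the path of Theorem \ref{thm:path}. The
standard presentation of $G$ exhibits $\Hom(G,\PSL)$ as the preimage of the identity under
the holomorphic map
\[
\PSL^{g+1}\to\PSL,\qquad(a_0,\dots,a_g)\mapsto a_0^2\cdots a_g^2.
\]
The points of this preimage at which the map is a submersion form an open subset of it,
and this subset is a complex manifold.

\begin{lem}\label{lem:smooth}
The path $\rho_t$ lies in this complex manifold.
\end{lem}
\begin{proof}
The cokernel of the differential at $\rho_t$ is $H^2(K;\fg)$, where $G$ acts on $\fg$
through $\operatorname{Ad}\rho_t$ (see \cite{goldman}). By Poincar\'e duality and the
Killing form, this space is dual to $H^0(K;\fg\otimes w)$. An element of the latter is a
Killing field $X$ on $\HH^3$ which is invariant under $\rho_t(\Gamma)$.

The normal component of $X$ along $f_t$ is a function on $S$ in the kernel of $J$, so it
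vanishes by strict stability. Then $X$ induces a Killing field on the closed negatively
curved surface $(S,\I)$, and this also vanishes. A Killing field of $\HH^3$ which vanishes
on a surface is zero.
\end{proof}

For a discrete faithful representation $\rho$ of $\Gamma$ without parabolic elements, each
of the two ends of $N_\rho\cong S\times\R$ is either convex cocompact or geometrically
infinite. If both are convex cocompact then $\rho$ is quasi-Fuchsian. If both are
geometrically infinite then $\rho$ is called \emph{doubly degenerate}, and its limit set is
the whole sphere.

\begin{thm}\label{thm:degenerate}
There is a doubly degenerate representation $\rho:\Gamma\to\PSL$ without parabolic
elements which is a limit of quasi-Fuchsian representations, and which has an injective,
strictly stable, equivariant minimal immersion with $\lambda_{\max}<1+\eps$.
\end{thm}
\begin{proof}
Let $\caR$ be the connected component of the complex manifold in Lemma \ref{lem:smooth}
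which contains the path $\rho_t$. Apply Lemma \ref{lem:persist} to this path, with
$\Pi=G$. After shrinking $\caU$ we may assume that $\caU\subset[0,1]\times\caR$, that
every $f_{t,\rho}$ has $\lambda_{\max}<1+\eps$, and that $f_{1,\rho}$ has a transverse
double point whenever $(1,\rho)\in\caU$.

We first move the path away from all parabolics. For $\gamma\in\Gamma\setminus\{1\}$ let
\[
Z_\gamma=\{\rho\in\caR:\tr^2\rho(\gamma)=4\}.
\]
This closed analytic subset does not contain $\rho_0$. Since $\caR$ is connected,
$Z_\gamma$ is a locally finite union of submanifolds of real codimension at least two. So
the paths which avoid $Z_\gamma$ are open and dense among the continuous paths in $\caR$
starting at $\rho_0$. By Baire's theorem there is a path $\rho_t'$ which avoids every
$Z_\gamma$, with $\rho_0'=\rho_0$ and $(t,\rho_t')\in\caU$ for all $t$. Set
$f_t'=f_{t,\rho_t'}$.

Next we show that this path leaves quasi-Fuchsian space. The set of $t$ for which
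$\rho_t'|_\Gamma$ is quasi-Fuchsian is open in $[0,1]$. Let $T$ be its component containing
$0$. By Lemma \ref{lem:embed}, the set of $t\in T$ for which $f_t'$ is injective is both
closed and open in $T$. It contains $0$, so it is all of $T$. But $f_1'$ is not injective.
Therefore $T=[0,\tau)$ for some $\tau\le1$, and $\rho=\rho_\tau'|_\Gamma$ is not
quasi-Fuchsian.

Being a limit of discrete faithful representations, $\rho$ is discrete and faithful
\cite{jorgensen}. It has no parabolic elements, by the choice of the path. So at least one
end of $N_\rho$ is geometrically infinite. Moreover $f_\tau'$ is injective by Lemma
\ref{lem:embed}(1).

It remains to deal with the other end. Choose $\gamma\in G\setminus\Gamma$. The element
$\rho_\tau'(\gamma)$ of $\PSL$ normalises $\rho(\Gamma)$, so it induces an
orientation-preserving isometry $\iota$ of $N_\rho$. By equivariance, $\iota$ preserves the
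embedded surface $\bar f_\tau'(S)$ and reverses its orientation. It therefore exchanges the
two sides of this surface. The surface carries a generator of $H_2(N_\rho)$, so it
separates the two ends. Hence the ends are isometric, and both are geometrically infinite.
\end{proof}

\begin{rem}
The proof relies on the complex structure of the space of representations. For $SU(2,1)$,
the group considered in \cite{lm}, an element can cease to be loxodromic along a real
hypersurface, and a path cannot in general be moved off such a set.
\end{rem}

\section{Fibres and Heegaard surfaces.}\label{sec:closed}

To close up the two ends we use a standard device: we approximate by a maximal cusp, glue
along totally geodesic boundaries, and perform Dehn filling. For Heegaard splittings this
procedure is used, for example, by Feller, Sisto and Viaggi \cite{fsv}.

A \emph{maximal cusp} is a geometrically finite, discrete, faithful representation of
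$\Gamma$ whose conformal boundary consists of thrice-punctured spheres. Its convex core has
finite volume and totally geodesic boundary (see \cite{kms}). This core is homeomorphic to
\begin{equation}\label{eq:core}
S\times[0,1]\ \setminus\ \big(P_0\times\{0\}\cup P_1\times\{1\}\big)
\end{equation}
for two pants decompositions $P_0$ and $P_1$ of $S$. Canary, Culler, Hersonsky and Shalen
\cite{cchs} proved that a point in the boundary of quasi-Fuchsian space whose limit set is
the whole sphere is a limit of maximal cusps.

\begin{prop}\label{prop:cusp}
There is a maximal cusp whose convex core $C$ contains in its interior an embedded,
strictly stable minimal surface $\Sigma$ which is isotopic to $S\times\{\frac12\}$ and has
$\lambda_{\max}<1+\eps$.
\end{prop}
\begin{proof}
Approximate the representation of Theorem \ref{thm:degenerate} by maximal cusps. The
convergence is strong, since the limit set of the limit is the whole sphere. By Lemma
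\ref{lem:persist}, with $\Pi=\Gamma$, and Lemma \ref{lem:embed}(2), the quotient manifolds
eventually contain an embedded, strictly stable minimal surface $\Sigma$ with
$\lambda_{\max}<1+\eps$, whose inclusion is a homotopy equivalence.

By the maximum principle, $\Sigma$ lies in the convex core. It cannot touch the boundary,
whose components are totally geodesic and non-compact. Finally, a closed connected
incompressible surface in $S\times(0,1)$ is isotopic to a level surface \cite{waldhausen}.
\end{proof}

The next lemma is well known, but we include the argument.

\begin{lem}\label{lem:handlebody}
For every pants decomposition $P$ of $S$ there is a handlebody $V$ with $\partial V=S$ such
that $V\setminus P$ has a complete hyperbolic metric of finite volume with totally geodesic
boundary.
\end{lem}
\begin{proof}
The curves of $P$ bound discs in some handlebody $V'$ with boundary $S$. By Hempel's
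theorem \cite{hempel} there is a handlebody $V$ with boundary $S$ for which the Heegaard
splitting $V\cup V'$ has distance at least $3$. So in the curve graph of $S$, each curve of
$P$ is at distance at least $3$ from the boundary of every essential disc in $V$.

In particular, $S\setminus P$ is incompressible in $V$. An incompressible annulus in $V$
which is not parallel to the boundary can be boundary-compressed, and this gives an
essential disc disjoint from the annulus. So no such annulus has its boundary in
$S\setminus P$. By the annulus theorem, $V$ together with a neighbourhood of $P$ is an
acylindrical pared manifold. Thurston's hyperbolisation theorem \cite{morgan} now provides
the metric.
\end{proof}

\begin{thm}\label{thm:closed}
For every $g\ge2$ and $\eps>0$ there is a closed hyperbolic $3$-manifold fibring over the
circle with a fibre of genus $g$ which is an embedded, strictly stable minimal surface
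satisfying $\lambda_{\max}<1+\eps$. There is also a closed hyperbolic $3$-manifold with a
Heegaard surface of genus $g$ having these properties.
\end{thm}
\begin{proof}
Take $\Sigma\subset C$ from Proposition \ref{prop:cusp} and identify $C$ with
\eqref{eq:core}. In each case we embed $C$ isometrically in a complete hyperbolic manifold
of finite volume of the form $M_\infty=M_0\setminus\mathcal L$. Here $M_0$ is closed and
$\mathcal L=P_0\times\{0\}\cup P_1\times\{1\}$.

For fibres, let $M_\infty$ be the double of $C$ along its boundary. Then
$M_0=S\times\R/2\Z$.

For Heegaard surfaces, take handlebodies $V_0$ and $V_1$ for $P_0$ and $P_1$ from Lemma
\ref{lem:handlebody}, and put $M_0=V_0\cup(S\times[0,1])\cup V_1$. Every homeomorphism
between hyperbolic thrice-punctured spheres is isotopic to an isometry. So the manifolds
$V_i\setminus P_i$ can be glued to $C$ by isometries, and this gives a hyperbolic metric
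on $M_0\setminus\mathcal L$. In each of the three pieces, cut every cusp along the
horospherical annulus whose boundary circles have one fixed small length. These annuli fit
together to form tori, so the metric is complete.

Each component of $\mathcal L$ has a meridian $\mu$, and a longitude $\nu$ determined by
the surface $S\times\{i\}$ which contains it. Let $M_n$ be the result of filling every cusp
along the slope $\mu+n\nu$. Topologically, $M_n$ is obtained by cutting $M_0$ along
$S\times\{0\}$ and $S\times\{1\}$ and regluing by powers of the Dehn twists about the
curves of $P_0$ and $P_1$. Thus $S\times\{\frac12\}$ is a fibre of $M_n$ in the first case,
and a Heegaard surface of $M_n$ in the second.

By Thurston's Dehn filling theorem \cite{thurston}, $M_n$ is hyperbolic for large $n$, and
its hyperbolic metric can be chosen to converge smoothly to that of $M_\infty$ on compact
subsets of $M_\infty\subset M_n$. Since $\Sigma$ is strictly stable, for large $n$ there
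are minimal surfaces $\Sigma_n\subset M_n$ which converge smoothly to $\Sigma$. They are
eventually embedded, strictly stable and isotopic to $S\times\{\frac12\}$, and they
eventually satisfy $\lambda_{\max}<1+\eps$. A surface isotopic to a fibre, or to a Heegaard
surface, is itself a fibre or a Heegaard surface.
\end{proof}

\begin{rem}
By Breslin's theorem, in fixed genus the injectivity radius of these manifolds has to tend
to zero with $\eps$. This is visible in the construction, which begins with the short curve
$c$. The curvature of the surface is concentrated in the collars about the two lifts of $c$
to $S$.
\end{rem}

\begin{cor}\label{cor:covers}
For all $\eps>0$ and $D>0$ there is a closed hyperbolic $3$-manifold of injectivity radius
greater than $D$ which has an embedded minimal fibre with $\lambda_{\max}<1+\eps$. The same
holds for Heegaard surfaces.
\end{cor}
\begin{proof}
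The fundamental groups of the manifolds in Theorem \ref{thm:closed} are residually finite,
so these manifolds have finite covers of arbitrarily large injectivity radius. In such a
cover, each component of the preimage of a fibre is a fibre, and the preimage of a Heegaard
surface is a Heegaard surface. The principal curvatures are unchanged.
\end{proof}

\begin{cor}\label{cor:qf}
For all $g\ge2$, $k\ge1$ and $\eps>0$ there is a quasi-Fuchsian manifold of genus $g$ whose
limit set has Hausdorff dimension greater than $2-\eps$, and which contains $k$ distinct
embedded, incompressible, strictly stable minimal surfaces with $\lambda_{\max}<1+\eps$.
\end{cor}
\begin{proof}
Let $N_\rho$ be the infinite cyclic cover of a fibred manifold from Theorem
\ref{thm:closed}, and choose $k$ lifts of the minimal fibre. They give $k$ injective
$\rho$-equivariant minimal immersions. Their marked conformal structures differ by
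non-trivial powers of the pseudo-Anosov monodromy, so they are distinct points of
Teichm\"uller space.

The representation $\rho$ is a limit of quasi-Fuchsian representations \cite{thurston2},
and the convergence is strong because its limit set is the whole sphere. By Lemmas
\ref{lem:persist} and \ref{lem:embed}(2), all $k$ surfaces persist as embedded minimal
surfaces with the stated properties. Their marked conformal structures remain distinct, so
the surfaces are distinct. Finally, the Hausdorff dimension of the limit set is lower
semicontinuous under algebraic convergence \cite{bj}, so it tends to $2$ along the
sequence.
\end{proof}

\end{document}
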